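\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[nobysame,alphabetic,initials]{amsrefs}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand\C{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Gu}{{\mathcal{G}^{(0)}}}
\newcommand{\Gxx}{\mathcal{G}^x_x}
\newcommand{\Gyy}{\mathcal{G}^y_y}
\newcommand{\Gzz}{\mathcal{G}^z_z}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Mat{\operatorname{Mat}}
\newcommand\Stab{\operatorname{Stab}}
\newcommand\Sub{\operatorname{Sub}}
\newcommand\supp{\operatorname{supp}}
\newcommand\prim{\mathrm{prim}}
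\newcommand\Prim{\operatorname{Prim}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[A short proof of the Christensen--Neshveyev theorem]{A short proof of the Christensen--Neshveyev theorem on the ideal structure of C$^*$-algebras of \'etale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Christensen and Neshveyev determined the Jacobson topology on $\operatorname{Prim}C^*(\mathcal G)$ for the amenable second countable Hausdorff \'etale groupoids $\mathcal G$ whose isotropy groups have local polynomial growth. We give a short proof of their theorem, which consists of a partition of unity built from a F{\o}lner set and a compactness argument. The growth assumption plays no role in it, so the same description holds for all amenable second countable Hausdorff \'etale groupoids.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we give a short proof of the main theorem of Christensen and Neshveyev~\cite{CN} on the primitive spectrum of the C$^*$-algebra of a Hausdorff locally compact \'etale groupoid~$\G$. The pairs $(x,J)$ with $x\in\Gu$ and $J\in\Prim C^*(\Gxx)$ form a set $\Stab(\G)^\prim$, on which $\G$ acts by conjugation, and induction of representations defines a $\G$-invariant map
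$$
\Ind\colon\Stab(\G)^\prim\to\Prim C^*(\G).
$$
If $\G$ is amenable and second countable, this map is onto by a theorem of Ionescu and Williams~\cite{IW}, which extends Sauvageot's solution~\cite{Sau} of the Effros--Hahn conjecture. To know all ideals of~$C^*(\G)$, it then remains to find the closure of $\Ind\Omega$ for every invariant set $\Omega$.

For continuously varying isotropy groups this was done by Glimm~\cite{Gl} and Goehle~\cite{Go}. Williams~\cite{W} treated group actions with stabilizers inside a fixed abelian subgroup, and Echterhoff and Emerson~\cite{EE} treated proper actions. For groupoids with abelian isotropy an answer was proposed by van Wyk and Williams~\cite{vWW} and confirmed in~\cite{CNab}.

The answer in~\cite{CN} uses the space $\Sub(\G)^\prim$ of pairs $(S,I)$, where $S$ is any subgroup of $\G$ and $I\in\Prim C^*(S)$, with the topology introduced by Fell (see Section~\ref{ssec:Fell}). We identify $(x,J)$ with $(\Gxx,J)$ and write $\bar\Omega$ for the closure of $\Omega$ in this space. We prove the result in the following form.

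\begin{mainthm}\label{thm:A}
Let $\G$ be a Hausdorff locally compact \'etale groupoid, $\Omega\subset\Stab(\G)^\prim$ a $\G$-invariant set, and $(x,J)\in\Stab(\G)^\prim$ a point for which the group $\Gxx$ is amenable. The following are equivalent:
\begin{enumerate}
\item $\Ind(x,J)\in\overline{\Ind\Omega}$ in $\Prim C^*(\G)$;
\item $J$ contains the intersection of the ideals $\Ind^{\Gxx}_SI$ over all $(S,I)\in\bar\Omega$ with $S\subset\Gxx$.
\end{enumerate}
\end{mainthm}

For amenable second countable groupoids with isotropy groups of local polynomial growth this is \cite{CN}*{Theorem~A}. The more general \cite{CN}*{Theorem~4.2} allows the isotropy groups to lie in a class~$\mathcal M$ defined by a condition on maximal ideals. Theorem~\ref{thm:A} contains both results and shows that no such restriction is needed. This answers \cite{CN}*{Question~4.12}; the general case is also described as open in the introduction to~\cite{CNep}.

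For maximal $J$, and so for all $J$ if $\Gxx$ is FC-hypercentral, there is a simpler criterion, again due to Christensen and Neshveyev \cite{CN}*{Theorems~B and~4.22}. We reprove it as well.

\begin{mainthm}\label{thm:B}
In the setting of Theorem~\ref{thm:A}, suppose that the ideal $J\subset C^*(\Gxx)$ is maximal. Then {\rm(1)} and {\rm(2)} hold if and only if
\begin{enumerate}
\item[(3)] there is $(S,I)\in\bar\Omega$ with $S\subset\Gxx$ and $J\cap C^*(S)\subset I$.
\end{enumerate}
\end{mainthm}

The difficult implication in Theorem~\ref{thm:A} is (1)$\Rightarrow$(2). The proof in~\cite{CN} constructs approximate Hilbert--Schmidt intertwiners, concentrates them at one unit, extracts a limit state, and then recovers the given representation by weak Frobenius reciprocity. The last step requires a maximal ideal. One therefore has to exhaust $\Gxx$ by subgroups whose C$^*$-algebras have enough maximal ideals, and under the growth assumption these are supplied by theorems of Gromov and Poguntke.

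Our proof has none of these steps. We treat weak containment as preservation of positivity. Take an element $a\in\C\Gxx$ that is positive modulo the ideals in~(2), and extend it to a function $\tilde a\in C_c(\G)$. In a representation induced from a point of $\Omega$, a F{\o}lner set lets us cut any vector supported near~$x$ into pieces, each supported on boundedly many units, while hardly changing the quadratic form of~$\tilde a$. On all the pieces this form is given by a single matrix over the C$^*$-algebra that defines Fell's topology. The matrix is positive at the points of $\bar\Omega$ over $x$, so by compactness it is almost positive over the nearby units. Thus $\tilde a$ is almost positive near $x$, and (1) makes $a$ positive modulo~$J$.

The ingredients have precedents. Extending elements of $\Gxx$ along bisections and decomposing an induced representation over an orbit are taken from~\cite{CN}. Amenability is used in the same spirit as by Greenleaf~\cite{Gr} and Sauvageot~\cite{Sau}, who showed that a representation is weakly contained in the one induced from its restriction to a subgroup or to the stabilizers. The cutting is a discrete form of IMS localization~\cite{CFKS}, familiar from operator norm localization in coarse geometry~\cites{CTWY,Sak} and its application to limit operators~\cite{SpW}. A formula resembling~(2) appears in Hume's computation of the isotropy fibers of the singular ideal of a non-Hausdorff groupoid~\cite{Hu}.

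\smallskip

Section~\ref{sec:prelim} contains the definitions and two elementary lemmas. The argument sketched above is carried out in Section~\ref{sec:weak}. In Section~\ref{sec:prim} we read off Theorem~\ref{thm:A}, show that it can fail without amenability, and prove Theorem~\ref{thm:B}. No result of~\cite{CN} is used.

\bigskip

\section{Preliminaries}\label{sec:prelim}

\subsection{Induced representations and positivity}\label{ssec:ind}
Throughout, $\G$ is a Hausdorff locally compact \'etale groupoid with range and source maps $r$ and $s$. We put $\G_y:=s^{-1}(y)$ and $\G^z_y:=r^{-1}(z)\cap\G_y$. Products in $C_c(\G)$ are convolution products, and all group and groupoid C$^*$-algebras are the full ones. Weak containment $\pi\prec\rho$ means $\ker\rho\subset\ker\pi$. For a primitive ideal~$I$ we denote by $\pi_I$ an irreducible representation with kernel $I$. An empty direct sum of representations is zero, and an empty intersection of ideals is the whole algebra.

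Let $\pi$ be a unitary representation of a subgroup $S\subset\Gyy$ on $H_\pi$. The representation $\Ind^\G_S\pi$ of~$C^*(\G)$ acts on the Hilbert space $\HH$ of functions $\xi\colon\G_y\to H_\pi$ with
$$
\xi(gh)=\pi(h)^*\xi(g)\quad(h\in S),\qquad\|\xi\|^2:=\sum_{g\in\G_y/S}\|\xi(g)\|^2<\infty.
$$
We have $\HH=\bigoplus_{z\in\Gu}\HH_z$, where $\HH_z$ consists of the functions vanishing off $\G^z_y$. We write $\xi_z$ for the components of $\xi$ and say that $\xi$ is \emph{supported in} $V\subset\Gu$ if $\xi_z=0$ for $z\notin V$. Each $\gamma\in\G^z_w$ defines a unitary $L_\gamma\colon\HH_w\to\HH_z$ by $(L_\gamma\xi)(g):=\xi(\gamma^{-1}g)$, and $f\in C_c(\G)$ acts by
\begin{equation}\label{eq:ind}
f\xi=\sum_{\gamma\in\G_w}f(\gamma)L_\gamma\xi\qquad(\xi\in\HH_w).
\end{equation}
By definition, $\Ind^\G_SI:=\ker\Ind^\G_S\pi_I$ and $\Ind(y,I):=\Ind^\G_{\Gyy}I$. All of this applies also when $\G$ is a discrete group.

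We need two compressions of the operator $f$. Evaluation at $y$ identifies the space of functions vanishing off $S$ with $H_\pi$, and~\eqref{eq:ind} gives
\begin{equation}\label{eq:corner}
(f\xi,\eta)=(\pi(f|_S)\xi,\eta)\qquad(\xi,\eta\in H_\pi).
\end{equation}
Likewise, if $L^z$ denotes the representation $\gamma\mapsto L_\gamma$ of $\Gzz$ on $\HH_z$, then
\begin{equation}\label{eq:fiber}
(f\xi,\eta)=(L^z(f|_{\Gzz})\xi,\eta)\qquad(\xi,\eta\in\HH_z).
\end{equation}
Note that $L^y=\Ind^{\Gyy}_S\pi$. If $S=\Gyy$ and $\pi=\pi_I$, then evaluation at any $g\in\G^z_y$ identifies $L^z$ with $\pi_I(g^{-1}\cdot g)$. So in this case $(z,\ker L^z)$ lies on the $\G$-orbit of $(y,I)$ whenever $\HH_z\ne0$.

\begin{lemma}\label{lem:positivity}
Let $\Pi$ be a representation of $C^*(\G)$ and $\pi$ a unitary representation of a subgroup $S\subset\G$. Then $\Ind^\G_S\pi\prec\Pi$ if and only if $\pi(f|_S)\ge0$ for all self-adjoint $f\in C_c(\G)$ with $\Pi(f)\ge0$.
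\end{lemma}

\begin{proof}
If $\Ind^\G_S\pi$ factors through $\Pi$, then $\Pi(f)\ge0$ implies $(\Ind^\G_S\pi)(f)\ge0$, and we apply~\eqref{eq:corner}. For the converse, by decomposing $\pi$ into a direct sum we may assume that it has a cyclic vector~$\zeta$. By~\eqref{eq:ind}, $\zeta$ is then cyclic for $\Ind^\G_S\pi$. For $b,v\in C_c(\G)$, the hypothesis applies to $f:=\|\Pi(b)\|^2v^*v-v^*b^*bv$ and, by~\eqref{eq:corner}, gives $\|bv\zeta\|\le\|\Pi(b)\|\,\|v\zeta\|$. Hence $\|(\Ind^\G_S\pi)(b)\|\le\|\Pi(b)\|$.
\end{proof}

\subsection{Fell's topology}\label{ssec:Fell}
We recall the standard construction of the space $\Sub(\G)^\prim$, see~\cites{F2,R}. The closed subsets of $\G$ form a compact Hausdorff space, in the topology generated by the conditions of meeting a given open set and of missing a given compact set~\cite{F1}. Let $\Sub(\G)$ be the subspace of subgroups, and let $p\colon\Sub(\G)\to\Gu$ send a subgroup to its unit. The set $\Sub(\G)\cup\{\emptyset\}$ is closed by continuity of the groupoid operations, and $p^{-1}(Y)=\{S:S\cap Y\ne\emptyset\}$ for $Y\subset\Gu$. Hence $p$ is continuous and proper.

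The closed set $\Sigma(\G):=\{(S,g):g\in S\}\subset\Sub(\G)\times\G$ is a bundle of groups over $\Sub(\G)$. It is \'etale, since for every open bisection $W$ the pairs $(S,g)$ with $g\in W$ project bijectively onto the open set $\{S:S\cap W\ne\emptyset\}$. Its C$^*$-algebra
$$
B:=C^*(\Sigma(\G))
$$
is a $C_0(\Sub(\G))$-algebra with fibers $C^*(S)$. Thus $\Prim B=\Sub(\G)^\prim$ as a set, and Fell's topology is by definition the Jacobson topology of $\Prim B$. In particular, the map $(S,I)\mapsto S$ is continuous.

We write $b(S,I)$ for the image of $b\in\Mat_n(B)$ in $\Mat_n(C^*(S)/I)$. For $f\in C_c(\G)$, define a function $E(f)$ on $\Sigma(\G)$ by $(S,g)\mapsto f(g)$. It has compact support, as $p$ is proper. We get a $*$-preserving linear map $E\colon C_c(\G)\to B$ such that
$$
E(f)(S,I)=f|_S+I.
$$

\begin{lemma}\label{lem:compact}
Let $Z\subset\Sub(\G)^\prim$ be closed, $b\in\Mat_n(B)$ and $\eps>0$. Then the subgroups $S$ such that $\|b(S,I)\|\ge\eps$ for some $(S,I)\in Z$ form a compact subset of $\Sub(\G)$.
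\end{lemma}

\begin{proof}
For an element $b$ of any C$^*$-algebra $A$, the set $\{P\in\Prim A:\|b+P\|\ge\eps\}$ is compact \cite{D}*{Proposition~3.3.7}. Take $A=\Mat_n(B)$, so that $\Prim A=\Sub(\G)^\prim$, intersect this set with~$Z$, and project to $\Sub(\G)$.
\end{proof}

\subsection{The local action of an isotropy group}\label{ssec:local}
For the rest of the paper we fix a unit $x$ and put $\Gamma:=\Gxx$, with unit element $e$. For each $g\in\Gamma$ take a function $u_g\in C_c(\G)$, $0\le u_g\le1$, that is supported in an open bisection and equals $1$ near $g$, with $u_e\in C_c(\Gu)$. Replacing $u_g$ by $\min\{u_g,u_{g^{-1}}^*\}$, we arrange that $u_g^*=u_{g^{-1}}$. For $a\in\C\Gamma$ put
$$
\tilde a:=\sum_{g\in\Gamma}a(g)u_g\in C_c(\G).
$$
This function is self-adjoint if $a$ is. A product $u_{g_1}\cdots u_{g_n}$ is supported in a bisection and has value~$1$ at $g_1\cdots g_n$, so
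\begin{equation}\label{eq:lift}
(\tilde a_1\cdots\tilde a_n)|_\Gamma=a_1\cdots a_n\qquad(a_1,\dots,a_n\in\C\Gamma).
\end{equation}

Let $W_g$ be the interior of $\{u_g=1\}$, and write $g\cdot s(\gamma):=r(\gamma)$ for $\gamma\in W_g$. The map $w\mapsto g\cdot w$ is a homeomorphism between two open neighbourhoods of $x$, and it fixes~$x$. We have $g\cdot(h\cdot w)=(gh)\cdot w$ on the neighbourhood $s(W_gW_h\cap W_{gh})$ of $x$. By~\eqref{eq:ind}, in any induced representation and whenever $g\cdot w$ is defined,
\begin{equation}\label{eq:unitary}
u_g\ \text{restricts to a unitary}\ \HH_w\to\HH_{g\cdot w},\ \text{and}\ u_g^*\ \text{restricts to its inverse}.
\end{equation}

\bigskip

\section{F{\o}lner sets and weak containment}\label{sec:weak}

\subsection{A partition of unity}
For a nonempty finite set $F\subset\Gamma$, define functions $c_z$ ($z\in\Gu$) on~$\Gu$ by
$$
c_z(w):=\Big(\frac{|\{g\in F:g\cdot w=z\}|}{|F|}\Big)^{1/2}.
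$$
They need not be continuous, but they act on the space $\HH$ of any induced representation by $c_z\xi:=\sum_wc_z(w)\xi_w$. Amenability enters the proof of Theorem~\ref{thm:A} only through the next lemma.

\begin{lemma}\label{lem:Folner}
Assume $\Gamma$ is amenable, $a\in\C\Gamma$ and $\eps>0$. Then there are a nonempty finite set $F\subset\Gamma$ and an open neighbourhood $V$ of $x$ such that, in every induced representation, every vector~$\xi$ supported in $V$ satisfies
$$
\sum_z\|c_z\xi\|^2=\|\xi\|^2\qquad\text{and}\qquad\Big|(\tilde a\xi,\xi)-\sum_z(\tilde ac_z\xi,c_z\xi)\Big|\le\eps\|\xi\|^2.
$$
\end{lemma}

\begin{proof}
Take $\delta>0$ with $\delta\sum_h|a(h)|\le\eps$, and a F{\o}lner set $F$ with $|F\cap Fh|\ge(1-\delta)|F|$ for all $h\in\supp a$. Choose $V$ so that for all $w\in V$, $g\in F$ and $h\in\supp a$ the points $g\cdot w$, $g\cdot(h\cdot w)$ and $(gh)\cdot w$ are defined and the last two coincide. Then $\sum_zc_z(w)^2=1$ on $V$, which gives the first assertion.

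Fix $h\in\supp a$, and for $w\in V$ put $\kappa(w):=\sum_zc_z(w)c_z(h\cdot w)$. By the Cauchy--Schwarz inequality, $\kappa(w)\le1$. On the other hand, both $c_z(w)^2$ and $c_z(h\cdot w)^2$ are at least
$$
\frac{|\{g\in F\cap Fh:g\cdot w=z\}|}{|F|},
$$
hence so is $c_z(w)c_z(h\cdot w)$. Summing over $z$ we get $\kappa(w)\ge1-\delta$. Therefore, by~\eqref{eq:unitary},
$$
\Big|(u_h\xi,\xi)-\sum_z(u_hc_z\xi,c_z\xi)\Big|=\Big|\sum_{w\in V}(1-\kappa(w))(u_h\xi_w,\xi_{h\cdot w})\Big|\le\delta\sum_{w\in V}\|\xi_w\|\,\|\xi_{h\cdot w}\|\le\delta\|\xi\|^2.
$$
It remains to multiply by $|a(h)|$ and sum over $h$.
\end{proof}

\subsection{The criterion}
The representation of $\Gamma$ in the following theorem need not be irreducible.

\begin{thm}\label{thm:weak}
Assume $\Gamma=\Gxx$ is amenable and $\Omega\subset\Stab(\G)^\prim$ is $\G$-invariant. Put
\begin{equation}\label{eq:reps}
\Pi:=\bigoplus_{(y,I)\in\Omega}\Ind^\G_{\Gyy}\pi_I,\qquad\sigma:=\bigoplus_{(S,I)\in\bar\Omega,\ S\subset\Gamma}\Ind^\Gamma_S\pi_I.
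\end{equation}
For a unitary representation $\pi$ of $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $\Ind^\G_\Gamma\pi\prec\Pi$;
\item $\pi\prec\sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
(2)$\Rightarrow$(1) Let $f\in C_c(\G)$ be self-adjoint with $\Pi(f)\ge0$. By~\eqref{eq:corner}, the negative part of $E(f)$ in~$B$ vanishes at every point of $\Omega$, hence at every point of $\bar\Omega$. That is, $\pi_I(f|_S)\ge0$ for $(S,I)\in\bar\Omega$. As this holds for all such $f$, Lemma~\ref{lem:positivity} gives $\Ind^\G_S\pi_I\prec\Pi$, and so $(\Ind^\G_S\pi_I)(f)\ge0$. For $S\subset\Gamma$, the compression of this operator to $\HH_x$ is $(\Ind^\Gamma_S\pi_I)(f|_\Gamma)$, by~\eqref{eq:fiber}. Thus $\sigma(f|_\Gamma)\ge0$, and then $\pi(f|_\Gamma)\ge0$ by~(2). Now Lemma~\ref{lem:positivity} gives~(1).

\smallskip

(1)$\Rightarrow$(2) Let $a\in\C\Gamma$ be self-adjoint with $\sigma(a)\ge0$. By Lemma~\ref{lem:positivity}, with $\Gamma$ in place of both $\G$ and~$S$, it suffices to show that $\pi(a)\ge0$. Fix $\eps>0$, take $F$ and $V$ from Lemma~\ref{lem:Folner}, and consider the self-adjoint matrix
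$$
m:=\big(E(u_g\tilde au_h^*)\big)_{g,h\in F}\in\Mat_{|F|}(B).
$$

If $(S,I)\in\bar\Omega$ and $S\subset\Gamma$, then $m(S,I)\ge0$. Indeed, by~\eqref{eq:lift} the entries of $m(S,I)$ are $(gah^{-1})|_S+I$, and by~\eqref{eq:corner} for $\rho:=\Ind^\Gamma_S\pi_I$ we have, for any vectors $\zeta_g\in H_{\pi_I}$,
$$
\sum_{g,h\in F}\big(\pi_I((gah^{-1})|_S)\zeta_h,\zeta_g\big)=(\rho(a)\eta,\eta)\ge0,\qquad\text{where}\quad\eta:=\sum_{g\in F}\rho(g)^*\zeta_g.
$$
So the compact set $K$ given by Lemma~\ref{lem:compact} for $\bar\Omega$ and the negative part of $m$ contains no subgroup of~$\Gamma$. Hence $U:=\Gu\setminus p(K)$ is an open neighbourhood of $x$, and
\begin{equation}\label{eq:near}
m(\Gzz,I)\ge-\eps1\qquad\text{for all}\ (z,I)\in\Omega\ \text{with}\ z\in U.
\end{equation}
Shrink $V$ so that $g\cdot V\subset U$ for all $g\in F$.

Next, let $\HH$ be the space of one of the summands of $\Pi$, and let $\xi\in\HH$ be supported in $V$. Suppose $c_z\xi\ne0$. Then $z=g\cdot w$ for some $g\in F$ and some $w\in V$ with $\HH_w\ne0$. Thus $z\in U$ and $\HH_z\ne0$, and $(z,\ker L^z)\in\Omega$ by invariance of $\Omega$. For each $w\in V$ with $c_z(w)\ne0$, pick one $g\in F$ with $g\cdot w=z$ and put $\zeta_g:=c_z(w)u_g\xi_w\in\HH_z$. Different points $w$ give different elements~$g$. Put $\zeta_g:=0$ for the remaining $g\in F$. By~\eqref{eq:unitary},
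$$
c_z\xi=\sum_{g\in F}u_g^*\zeta_g\qquad\text{and}\qquad\|c_z\xi\|^2=\sum_{g\in F}\|\zeta_g\|^2.
$$
From~\eqref{eq:fiber}, and~\eqref{eq:near} at the point $(z,\ker L^z)$, we get
$$
(\tilde ac_z\xi,c_z\xi)=\sum_{g,h\in F}\big(L^z((u_g\tilde au_h^*)|_{\Gzz})\zeta_h,\zeta_g\big)\ge-\eps\|c_z\xi\|^2.
$$
Summing over $z$ and using Lemma~\ref{lem:Folner}, we conclude that $(\tilde a\xi,\xi)\ge-2\eps\|\xi\|^2$.

Finally, take a real function $q\in C_c(V)$ with $q(x)=1$ and put $f:=q\tilde aq+2\eps q^2$. We have just shown that $\Pi(f)\ge0$. By (1) and Lemma~\ref{lem:positivity}, $\pi(a)+2\eps1=\pi(f|_\Gamma)\ge0$. Letting $\eps\to0$ we get $\pi(a)\ge0$.
\end{proof}

\bigskip

\section{The topology on the primitive spectrum}\label{sec:prim}

\subsection{Main result}
We keep the notation~\eqref{eq:reps}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Condition (1) says that $\ker\Pi\subset\ker\Ind^\G_\Gamma\pi_J$, and condition (2) says that $\ker\sigma\subset J$. These are the two conditions of Theorem~\ref{thm:weak} for $\pi=\pi_J$.
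\end{proof}

If $\G$ is amenable and second countable, then all its isotropy groups are amenable \cite{ADR}*{Proposition~5.1.1} and the map $\Ind$ is surjective~\cite{IW}. Every subset of $\Prim C^*(\G)$ is then of the form $\Ind\Omega$ with $\Omega$ invariant, so Theorem~\ref{thm:A} determines the Jacobson topology completely.

Amenability of $\Gxx$ cannot be dropped from the theorem. Below, $1_S$ denotes the trivial representation of a group $S$.

\begin{example}
Let $\Gamma$ be the free group on two generators, and let $N_1\supset N_2\supset\cdots$ be normal subgroups of finite index with trivial intersection. Let $X=\{x\}\cup\bigsqcup_n\Gamma/N_n$ be the one-point compactification and $\G:=\Gamma\ltimes X$, so that $\Gxx=\Gamma$. Take $J:=\ker1_\Gamma$, and let $\Omega$ consist of the pairs $(z,\ker1_{N_n})$ with $z\in\Gamma/N_n$, $n\ge1$. The states defined by the constant unit vectors in $\ell^2(\Gamma/N_n)$ converge to the character $\Ind^\G_\Gamma1_\Gamma$ of $C^*(\G)$, so (1) holds. But if $(S,I)\in\bar\Omega$ and $S\subset\Gxx$, then $S$ is trivial. Since $1_\Gamma$ is not weakly contained in the regular representation, (2) fails.
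\end{example}

\subsection{Maximal ideals and FC-hypercentral isotropy}
By Echterhoff~\cite{E}, an FC-hypercentral group is amenable and all primitive ideals of its C$^*$-algebra are maximal. For groupoids with such isotropy groups, Theorem~\ref{thm:B} therefore applies at every point $(x,J)$.

We prove (1)$\Rightarrow$(3) by another positivity argument, which needs neither amenability of $\Gamma$ nor maximality of $J$. The implication (3)$\Rightarrow$(2) is Kaniuth's weak Frobenius reciprocity~\cite{K}. For completeness we include its proof, which follows \cite{K}*{Lemma~1.1} and \cite{CN}*{Section~2.2}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1)$\Rightarrow$(3) Suppose (3) fails. Fix a subgroup $S\subset\Gamma$, and let $N\subset C^*(S)$ be the intersection of all $I$ with $(S,I)\in\bar\Omega$. As $\bar\Omega$ is closed, these are the only primitive ideals containing~$N$. None of them contains $J\cap C^*(S)$, so $e\in N+(J\cap C^*(S))$. Approximating the real part of the second summand, we find a self-adjoint $a\in\C S$ with
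$$
\|\pi_J(a)\|<1/3\qquad\text{and}\qquad\|\pi_I(e-a)\|<1/3\quad\text{whenever}\ (S,I)\in\bar\Omega.
$$
By Lemma~\ref{lem:compact}, $S$ has an open neighbourhood $O\subset\Sub(\G)$ such that $\|E(u_e-\tilde a)(T,I)\|<1/3$ for all $(T,I)\in\bar\Omega$ with $T\in O$. Shrink $O$ so that every $T\in O$ meets $W_g$ for all $g\in\{e\}\cup\supp a$.

Consider the space $\HH$ of a summand of $\Pi$. If $\Gzz\in O$, then $g\cdot z=z$ for all $g\in\{e\}\cup\supp a$. Hence~$\HH_z$ is invariant under $\tilde a$, and $u_e$ is the identity on it. By~\eqref{eq:fiber} and invariance of $\Omega$ we get $\tilde a\ge2/3$ on~$\HH_z$. As $\tilde a$ is self-adjoint, it follows that
\begin{equation}\label{eq:power}
(\tilde a^{2k}\xi,\xi)\ge(2/3)^{2k}\sum_{z\colon\Gzz\in O}\|\xi_z\|^2\qquad(\xi\in\HH,\ k\ge1).
\end{equation}

Cover the compact set $p^{-1}(x)$ by finitely many such neighbourhoods $O_1,\dots,O_n$, with corresponding elements $a_1,\dots,a_n$. Since $p$ is proper, there is an open neighbourhood $V$ of $x$ with $p^{-1}(V)\subset\bigcup_jO_j$. Take a real function $q\in C_c(V)$ with $q(x)=1$. By~\eqref{eq:power}, the function
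$$
f:=\sum_{j=1}^nq\tilde a_j^{2k}q-(2/3)^{2k}q^2
$$
satisfies $\Pi(f)\ge0$. Now (1), Lemma~\ref{lem:positivity} and~\eqref{eq:lift} give $\sum_j\pi_J(a_j)^{2k}\ge(2/3)^{2k}1$. As $\|\pi_J(a_j)\|<1/3$, we get $n\ge4^k$ for all $k$, a contradiction.

\smallskip

(3)$\Rightarrow$(2) Let $(S,I)$ be as in (3), so $\pi_I\prec\pi_J|_S$, and put $\rho:=\Ind^\Gamma_S\pi_I$. Amenability of $\Gamma$ implies that $1_\Gamma\prec\Ind^\Gamma_S1_S$~\cite{Gr}, and amenability of $S$ implies that $1_S\prec\bar\pi_I\otimes\pi_I$~\cite{B}. Since induction and tensor products preserve weak containment,
$$
1_\Gamma\prec\Ind^\Gamma_S(\bar\pi_J|_S\otimes\pi_I)\cong\bar\pi_J\otimes\rho.
$$
Almost invariant unit vectors for $\bar\pi_J\otimes\rho$ are Hilbert--Schmidt operators $T_i\colon H_{\pi_J}\to H_\rho$ with $\|T_i\|_2=1$ and $\|\rho(b)T_i-T_i\pi_J(b)\|_2\to0$ for all $b\in\Gamma$, hence for all $b\in C^*(\Gamma)$. So no $b\in\ker\rho$ satisfies $\pi_J(b)=1$, that is, $J+\ker\rho\ne C^*(\Gamma)$. By maximality of $J$ we conclude that $\Ind^\Gamma_SI=\ker\rho\subset J$.

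\smallskip

The implication (2)$\Rightarrow$(1) is part of Theorem~\ref{thm:A}.
\end{proof}

\bigskip

\end{document}
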